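\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Rad}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\title{Sets of uniqueness for the exterior Radon transform\\ and sharp Cram\'er-Wold theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measure with infinite mass near the origin need not be determined by its values on the halfspaces that stay away from the origin. Boman and Lindskog proved uniqueness for measures supported in a closed pointed cone. We replace this hypothesis by necessary and sufficient conditions. A closed set is a set of uniqueness exactly when the lines through the origin that it contains are linearly independent. The corresponding statement for Borel sets holds if $\int_0^1\log^+|\mu|\{|x|\ge r\}\,dr<\infty$ and is false in general; we show that its validity in a weighted class of measures is equivalent to non-density in Bernstein's approximation problem. We also characterize the cones on which every non-negative measure is determinate, and we decide exactly when the Cram\'er-Wold device holds for regular variation of integral index.
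\end{abstract}

\section{Introduction}

By the theorem of Cram\'er and Wold \cite{CW}, two finite measures on $\R^d$ that agree on all halfspaces are equal. L\'evy measures and the limit measures of extreme value theory may have infinite mass near the origin. For them one can only use the halfspaces
\[
H_u=\{x\in\R^d;\ x\cdot u>1\},\qquad u\in\R^d\sm\{0\},
\]
and uniqueness can fail. We call a signed measure \emph{null} if it vanishes on all $H_u$. These are the measures annihilated by the exterior Radon transform. A non-negative measure is \emph{determinate} if no other non-negative measure has the same values on the $H_u$. Throughout, $d\ge2$, a \emph{line} is a line through the origin, and a family of lines is \emph{independent} if its direction vectors are linearly independent.

Boman and Lindskog \cite[Theorem 4]{BL} proved that a null measure vanishes if it is supported in a closed cone $Q$ with $Q\sm\{0\}$ inside an open halfspace. They deduced a convergence theorem for sequences whose halfspace values tend to zero for an open set of directions \cite[Theorem 4$'$]{BL}, and a criterion for regular variation \cite[Corollary 2]{BL}. The question there is whether regular variation of all linear combinations of a random vector implies regular variation of the vector. For non-integral index it does \cite{BDM}. For integral index there are counterexamples \cite{HL,BL}, and positive results under the vanishing condition just mentioned or under a symmetry assumption \cite{KP}; see \cite{vD} for a recent discussion. We know of no earlier necessary and sufficient conditions for these problems, and the purpose of this article is to give them.

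In Section 2 we pass to the coordinates $x/|x|$ and $1/|x|$, in which the angular moments of a null measure are polynomials. For functions this description of the null space is due to Quinto \cite{Q} and to Estrada and Rubin \cite{ER}.

Section 3 contains two theorems on null measures. Theorem A, on their supports, is in substance Boman's \cite{B92}; see also \cite{T,B02}. We give an elementary proof of the version that we need. Theorem B says that under a growth condition a null measure has an entire density in $1/|x|$ along almost every line. It is an analogue of the quasi-invariance theorem of Forelli \cite{F} for analytic measures.

The Cram\'er-Wold theorems are in Section 4. Theorem 1, a short step from Theorem A, says that a closed set carries no non-zero null measure if and only if the lines it contains are independent. It is natural to expect the same for Borel sets, counting the lines of which almost every point belongs to the set. Our main result, Theorem 2, shows that this is false and determines exactly how much growth at the origin can be allowed. For regular growth the dividing condition is
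\begin{equation}\label{logint}
\int_0^1\log^+|\mu|\{|x|\ge r\}\,dr<\infty .
\end{equation}
Beyond it, a non-zero null measure can live on a set that meets each line in at most one point.

Theorem 3 shows that all non-negative measures on a Borel cone are determinate if and only if the convex cone it generates contains no two-dimensional subspace. Theorem 4 characterizes the determinate homogeneous measures, and Corollary 2 the determinate L\'evy measures. For sequences, Theorem 5 replaces the vanishing in an open set of directions in \cite{BL} by rapid decay in $d-1$ independent directions, and $d-1$ is optimal. Theorem 6 settles the problem on regular variation for every integral index and every limit function. We do not obtain an explicit criterion for the determinacy of a completely arbitrary measure.

The examples that prove the necessity of our conditions are in Section 5. Some classical facts on polynomials are collected in an appendix.

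\section{Measures and their lifts}

Write $S=S^{d-1}$. Let $M_0$ be the space of real Radon measures $\mu$ on $\R^d\sm\{0\}$ such that
\[
T_\mu(r)=|\mu|\{|x|\ge r\}<\infty\quad\text{for all }r>0 .
\]
All measures on $\R^d\sm\{0\}$ below belong to $M_0$. A \emph{form} is a real homogeneous polynomial. The image of a measure $\sigma$ on $S$ under $\theta\mapsto-\theta$ is $\check\sigma$.

If $\kappa(H_u)=0$ for almost all $u$, then $\kappa$ is null. Indeed, any $u$ is a limit of good points $u_n=(1-1/n)u+O(n^{-2})$, and then $1_{H_{u_n}}\to1_{H_u}$ pointwise. If $\mu,\nu\ge0$ and $\nu-\mu$ is null, then covering $\{|x|\ge r\}$ by the halfspaces $\{\pm x_j>r/d\}$ gives
\begin{equation}\label{compare}
T_\nu(r)\le 2d\,T_\mu(r/d).
\end{equation}

The \emph{lift} of $\kappa\in M_0$ is the Radon measure $m$ on $S\times\R$ defined by
\[
\int f\,dm=\int\Big[f\Big(\frac{x}{|x|},\frac1{|x|}\Big)-f\Big(-\frac{x}{|x|},-\frac1{|x|}\Big)\Big]d\kappa(x),\qquad f\in C_c(S\times\R).
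\]
Thus $(\theta,s)$ represents the point $\theta/s$, and $\{\theta\}\times\R$ represents a whole line. The lifts are exactly the Radon measures that are odd under $\iota(\theta,s)=(-\theta,-s)$ and have no mass on $S\times\{0\}$. We have $|m|(S\times[-R,R])=2T_\kappa(1/R)$. For a bounded Borel function $\vf$ on $S$, let $m_\vf$ be the measure on $\R$ given by $m_\vf(B)=\int_{S\times B}\vf(\theta)\,dm$. The measures $m_P$, with $P$ a polynomial, determine $m$.

\head{Lemma 1.}
(i) Let $m$ be the lift of a null measure and $P$ a polynomial of degree at most $n$. Then $m_P=q_P(s)\,ds$, where $q_P$ is a polynomial of degree at most $n-2$ (zero if $n\le1$).

(ii) A vague limit on $S\times\R$ of lifts of null measures is the lift of a null measure.

\pf
Let $\kappa\in M_0$ have lift $m$, and put $\Phi(u)=\kappa(H_u)$. This function is locally bounded on $\R^d$ and tends to $0$ as $u\to0$. For $g\in C_c^\infty(\R^d)$ let $\Rad g(\theta,s)$ be the integral of $g$ over the hyperplane $u\cdot\theta=s$. The integral of $\partial_jg$ over $\{u\cdot\theta>s\}$ is $-\theta_j\Rad g(\theta,s)$, which is odd under $\iota$. By Fubini's theorem, $\int\Phi\,\partial_jg\,du=-\frac12\int\theta_j\Rad g\,dm$. Hence $\kappa$ is null if and only if
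\begin{equation}\label{nulltest}
\int\theta_j\,\Rad g(\theta,s)\,dm=0\quad\text{for all $j$ and all }g\in C_c^\infty(\R^d).
\end{equation}

(i) Let $h\in C_c^\infty(\R)$ be even. By the Paley-Wiener theorem, $\hat g(\xi)=\hat h(|\xi|)$ defines a function $g\in C_c^\infty(\R^d)$, and $\Rad g(\theta,s)=h(s)$. If $Q$ is a form of degree $n-1$, then $\Rad(Q(\partial)g)=Q(\theta)h^{(n-1)}(s)$. So \eqref{nulltest} gives
\[
\int P(\theta)h^{(n-1)}(s)\,dm=0
\]
for every form $P$ of degree $n\ge1$. The same equation holds for odd $h$, since the integrand is then even under $\iota$. Thus the derivative of order $n-1$ of $m_P$ vanishes. Finally $m_1=m_{|\theta|^2}$ has a constant density and is odd, so it is zero.

(ii) Oddness, \eqref{nulltest} and the conclusion of (i) all pass to the limit. The last of these shows that the limit has no mass on $S\times\{0\}$.
\eop

For $\beta>0$ and a finite real measure $\sigma$ on $S$, let $\mu_{\beta,\sigma}$ be the homogeneous measure $\beta r^{-\beta-1}dr\,\sigma(d\theta)$, where $x=r\theta$. Then
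\begin{equation}\label{bsigma}
\mu_{\beta,\sigma}(H_u)=\int_S(\theta\cdot u)_+^\beta\,d\sigma(\theta).
\end{equation}
Part (i) of the next lemma is well known; compare the remarks after Theorem 3b in \cite{BL}.

\head{Lemma 2.}
Let $\beta$ be a positive integer.

(i) $\mu_{\beta,\eta}$ is null if and only if $\check\eta=(-1)^\beta\eta$ and $\eta$ annihilates all forms of degree $\beta$.

(ii) If $\kappa$ is null, $T_\kappa(r)=o(r^{-\beta-1})$ as $r\to0$, and $T_\kappa(r)=o(r^{1-\beta})$ as $r\to\infty$, then $\kappa=\mu_{\beta,\eta}$ for some $\eta$.

\pf
(i) If $\check\eta=(-1)^\beta\eta$, then $\mu_{\beta,\eta}(H_u)=\frac12\int(\theta\cdot u)^\beta d\eta$, which proves sufficiency. For any $\eta$, the density of $m_P$ is $\beta s^{\beta-1}\int P\,d\eta$ for $s>0$ and $(-1)^\beta\beta s^{\beta-1}\int P\,d\check\eta$ for $s<0$. So necessity follows from Lemma 1.

(ii) The integral $\int_{-R}^R|q_P|\,ds$ is $o(R^{\beta+1})$ as $R\to\infty$ and $o(R^{\beta-1})$ as $R\to0$. Hence every $q_P$ is a multiple of $s^{\beta-1}$, and we can take $\eta(B)=m(B\times(0,1))$.
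\eop

\section{Support theorems for the exterior Radon transform}

We say that $f\ge0$ \emph{decays rapidly along a sequence} if $\liminf_{t\to\infty}t^nf(t)=0$ for every $n$.

\head{Theorem A.}
Let $\kappa$ be null.

(i) The support of $\kappa$ is a union of lines, with the origin removed.

(ii) If $\omega\in S$ and $|\kappa|\{x\cdot\omega>t\}$ decays rapidly along a sequence, then $\kappa$ is concentrated on the hyperplane $\omega^\perp$.

\pf
Let $m$ be the lift of $\kappa$. We prove that if $U\subset S$ is open, $s_0\ge0$, and
\begin{equation}\label{flat}
\liminf_{\e\to0}\e^{-n}|m|\big(U\times(s_0,s_0+\e]\big)=0\quad\text{for every }n,
\end{equation}
then $m=0$ on $U\times\R$. This gives (i), since \eqref{flat} holds for some neighborhood $U$ of $\theta_0$ whenever $\theta_0/s_0\notin\supp\kappa$. For (ii), take $s_0=0$ and $U=\{\theta\cdot\omega>c\}$ with $c>0$ arbitrary. The points represented by $U\times(0,\e]$ lie in $\{x\cdot\omega>c/\e\}$.

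Put $I_\vf(s)=\int_{s_0}^sdm_\vf$. Let $R>2s_0$ and $A_R=|m|(S\times[-R,R])$, so that $|I_\vf|\le A_R\sup_S|\vf|$ on $[-R,R]$. If $P$ has degree at most $n$, then so has $I_P$. Lemma 4 in the appendix therefore gives
\begin{equation}\label{der1}
|I_P^{(j)}(s)|\le A_R\Big(\frac{7(n+j)}R\Big)^j\sup_S|P|,\qquad |s|\le R/2,\ j\ge1 .
\end{equation}
Expand $e_\xi(\theta)=e^{i\theta\cdot\xi}$ in its power series, and let $n_0=\lceil8|\xi|\rceil$. The term of degree $n>n_0$ is bounded on $S$ by $(e|\xi|/n)^n\le e^{-n}$. The sum of the terms of degree at most $n_0$ is therefore bounded by $2$. We apply \eqref{der1} to this sum and to each later term. Since $n_0+j\le8|\xi|+2j$ and $(n+j)^j\le(2j)^je^{n/2}$, we obtain
\[
|I_{e_\xi}^{(j)}(s)|\le4A_R\big(56(|\xi|+j)/R\big)^j .
\]
By Fourier inversion, $I_\vf$ is smooth for every $\vf\in C_c^\infty(\R^d)$, and
\begin{equation}\label{der2}
|I_\vf^{(j)}(s)|\le4A_R\Big(\frac{56}R\Big)^j\int(|\xi|+j)^j|\hat\vf(\xi)|\,d\xi,\qquad|s|\le R/2 .
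\end{equation}

Now let $\vf\in C_c^\infty(\R^d)$ with $S\cap\supp\vf\subset U$. We use the cut-off functions of Ehrenpreis. Choose $\delta>0$ less than the distance from $\supp\vf$ to $S\sm U$, and an even smooth probability density $\chi$ supported in $|x|\le\delta$. Let $\chi_j$ be the density of the mean of $j$ independent variables with density $\chi$, and put $\vf_j=\vf*\chi_j$. Then $S\cap\supp\vf_j\subset U$, and $\vf_j\to\vf$ uniformly by the law of large numbers. With $B=\sup(1+|\xi|)|\hat\chi(\xi)|$ we have
\[
(|\xi|+j)^j|\hat\vf_j(\xi)|=(|\xi|+j)^j|\hat\chi(\xi/j)|^j|\hat\vf(\xi)|\le(Bj)^j|\hat\vf(\xi)| .
\]
By \eqref{flat}, the Taylor series of $I_{\vf_j}$ at $s_0$ vanishes. Taylor's formula of order $j$ and \eqref{der2} give
\[
|I_{\vf_j}(s)|\le4A_R\|\hat\vf\|_{L^1}\Big(\frac{56eB|s-s_0|}R\Big)^j,\qquad|s|\le R/2 .
\]
Given $s$, take $R$ large and then let $j\to\infty$. It follows that $I_\vf=0$, so $m=0$ on $U\times\R$.
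\eop

Theorem A concerns the closed support. To see where the mass lies inside the support we need a growth condition. A \emph{weight} is a positive, even, continuous, integrable function $w$ on $\R$. Let $\|\cdot\|_w$ be the norm of $L^1(w)=L^1(\R,w\,ds)$, let $\mathcal P_w$ be the space of real polynomials in $L^1(w)$, and put
\[
M_w=\Big\{\mu\in M_0;\ \int w(1/|x|)\,d|\mu|(x)<\infty\Big\}.
\]

\head{Theorem B.}
Assume that $\mathcal P_w$ is not dense in $L^1(w)$. Let $\kappa\in M_w$ be null, with lift $m$. Then there is a finite even measure $\lambda\ge0$ on $S$ such that
\[
m=f(\theta,s)\,\lambda(d\theta)\,ds,
\]
where $f(\theta,\cdot)$ is entire and not identically zero for $\lambda$-almost every $\theta$. In particular $|m|$ and $\lambda\otimes ds$ have the same null sets, and $|\kappa|$ is quasi-invariant under $x\mapsto cx$ for every real $c\ne0$.

\pf
Put $\lambda(B)=\int_{B\times\R}w(s)\,d|m|$. For every real polynomial $P$ we have $\|q_P\|_w\le\int|P|\,d\lambda$. By Lemma 5 in the appendix, for each $R$ there is a constant $C_R$ such that
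\[
\sup_{z\in\C,\,|z|\le R}|q_P(z)|\le C_R\int|P|\,d\lambda .
\]
By Cauchy's inequalities, the coefficient of $s^k$ in $q_P$ is a linear functional of $P$ whose norm on $L^1(\lambda)$ is at most $C_RR^{-k}$. It therefore equals $\int Pa_k\,d\lambda$, where $\|a_k\|_{L^\infty(\lambda)}\le C_RR^{-k}$ for every $R$. Choose $a_k$ bounded everywhere by its essential supremum.

Then $f(\theta,s)=\sum a_k(\theta)s^k$ is locally bounded and entire in $s$, and $\int Pf(\cdot,s)\,d\lambda=q_P(s)$ for all $P$. Hence $m=f\,\lambda\otimes ds$. The definition of $\lambda$ now gives $\|f(\theta,\cdot)\|_w=1$ for $\lambda$-almost every $\theta$.
\eop

\section{The Cram\'er-Wold theorems}

A set $E\subset\R^d\sm\{0\}$ \emph{contains} the line $L$ if $L\sm\{0\}\subset E$. It \emph{essentially contains} $L$ if $L\sm E$ has length zero.

\head{Theorem 1.}
A relatively closed set $F\subset\R^d\sm\{0\}$ supports no non-zero null measure if and only if the lines contained in $F$ are independent.

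\pf
Suppose that these lines are $\R v_1,\dots,\R v_n$, with the $v_i$ independent. By Theorem A, a null measure $\kappa$ supported in $F$ is supported in their union. Choose $u_i$ with $u_i\cdot v_j=\delta_{ij}$. For $t>0$ we have $\kappa\{\pm cv_i;\,c>t\}=\kappa(H_{\pm u_i/t})=0$, so $\kappa=0$. The converse is Proposition 1(i) in Section 5.
\eop

The cones of \cite[Theorem 4]{BL} contain no line. Theorem 1 also covers, for example, a closed halfplane in $\R^2$, and the union of an orthant with all the coordinate axes. We turn to Borel sets.

\head{Theorem 2.}
For a weight $w$ the following are equivalent.
\begin{itemize}
\item[(a)] $\mathcal P_w$ is not dense in $L^1(w)$.
\item[(b)] A Borel set $E$ carries no non-zero null measure in $M_w$ if and only if the lines essentially contained in $E$ are independent.
\item[(c)] No non-zero null measure in $M_w$ is concentrated on a $\sigma$-compact set that meets each line in at most one point.
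\end{itemize}

\pf
Assume (a), and let $\kappa\in M_w$ be null and concentrated on $E$. By Theorem B and Fubini's theorem, $E$ essentially contains $\R\theta$ for $\lambda$-almost every $\theta$. If the lines essentially contained in $E$ are independent, then $\kappa$ is supported in their union, and $\kappa=0$ by Theorem 1. If they are dependent, Proposition 1(i) gives a non-zero null measure concentrated on $E$. Thus (b) holds. Clearly (b) implies (c). That (c) implies (a) is Proposition 2.
\eop

\head{Corollary 1.}
(i) Let $E$ be a Borel set whose essentially contained lines are independent. A null measure that is concentrated on $E$ and satisfies \eqref{logint} is zero.

(ii) Let $W:[0,\infty)\to[1,\infty)$ be continuous and non-decreasing, with $\log W(e^t)$ convex and $\int_0^1\log W(1/r)\,dr=\infty$. Then there is a null measure $\kappa\ne0$ with $T_\kappa(r)\le W(1/r)$ for all $r$, concentrated on a $\sigma$-compact set that meets each line in at most one point.

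\pf
(i) Let $\kappa$ be the measure. Put $N(s)=T_\kappa(1/s)$, a non-decreasing and right-continuous function, and
\[
w(s)=(1+s^2)^{-1}\Big(1+\int_{|s|}^{|s|+1}N(t)\,dt\Big)^{-2}.
\]
This is a weight, and $\int w(1/|x|)\,d|\kappa|\le\int(1+N)^{-2}dN\le1$. By \eqref{logint}, $\int(1+s^2)^{-1}\log(1/w)\,ds<\infty$. So (a) holds by Lemma 6(i).

(ii) By Lemma 6(ii), $w(s)=1/W(|s|)$ is a weight for which (a) fails. Hence (c) fails. Normalize the resulting measure by $\int w(1/|x|)\,d|\kappa|=1$.
\eop

For instance, the growth $\exp\big(r^{-1}(\log\frac1r)^{-p}\big)$ at the origin is permissible if and only if $p>1$.

In the next results only one of the two competing measures is assumed to lie on a given set. This is the form of uniqueness needed in limit theorems. No growth condition is imposed in Theorem 3.

\head{Theorem 3.}
(i) Let $\mu\ge0$, let $\omega_1,\dots,\omega_{d-1}\in S$ be independent, and put $V_j=\{x;\ x\cdot\omega_i=0\text{ for }i\le j\}$, $V_0=\R^d$. If
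\[
t\mapsto\mu\{x\in V_{j-1};\ x\cdot\omega_j>t\}
\]
decays rapidly along a sequence for $j=1,\dots,d-1$, then $\mu$ is determinate.

(ii) Let $Q$ be a Borel cone, and $\widetilde Q$ the set of finite non-negative combinations of its elements. All non-negative measures concentrated on $Q$ are determinate if and only if $\widetilde Q$ contains no two-dimensional linear subspace.

\pf
(i) Let $\nu\ge0$ and let $\kappa=\nu-\mu$ be null. Assume inductively that $\kappa$ is concentrated on $V_{j-1}$, and put $D=\{x\in V_{j-1};\,x\cdot\omega_j>t\}$. Then $\kappa(D)=0$, so $\nu(D)=\mu(D)$ and
\[
|\kappa|\{x\cdot\omega_j>t\}=|\kappa|(D)\le2\mu(D).
\]
By Theorem A(ii), $\kappa$ is concentrated on $V_j$. Since $V_{d-1}$ is a line, Theorem 1 gives $\kappa=0$.

(ii) Suppose that $\widetilde Q$ contains no such subspace. As long as $\dim V_{j-1}\ge2$, the convex cone $\widetilde Q\cap V_{j-1}$ is not all of $V_{j-1}$. So there is a unit vector $\omega_j\in V_{j-1}$ with $x\cdot\omega_j\le0$ on this cone. With these successive choices the functions in (i) vanish. The converse is Proposition 1(ii).
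\eop

We next consider $\mu_{\beta,\sigma}$ with $\sigma\ge0$. For non-integral $\beta$ it is always determinate \cite[Theorem 3b]{BL}, so let $\beta$ be a positive integer. A finite symmetric set $A\subset S$, possibly empty, is \emph{$\beta$-free} if the polynomials $u\mapsto(\theta\cdot u)^\beta$, one for each pair $\pm\theta\in A$, are linearly independent. Equivalently, no non-zero measure $\eta$ on $A$ with $\check\eta=(-1)^\beta\eta$ annihilates the forms of degree $\beta$. Given forms $P_1,\dots,P_n$, we call $\theta$ \emph{positive} if the numbers $P_i(\theta)$ are not all zero and the first non-zero one is positive.

\head{Theorem 4.}
The measure $\mu_{\beta,\sigma}$ is determinate if and only if there are a $\beta$-free set $A$ and forms $P_1,\dots,P_n$ of degree $\beta$, $n\ge0$, vanishing on $A$, such that
\begin{itemize}
\item for odd $\beta$: $\sigma$-almost every point of $S\sm A$ is positive;
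\item for even $\beta$: every point of $S\sm A$ is positive, and the minimum $\sigma\wedge\check\sigma$ is concentrated on $A$.
\end{itemize}

In particular, for even $\beta$ it suffices that $\sigma$ and $\check\sigma$ are mutually singular: take $A=\emptyset$ and $P_1=|\theta|^\beta$. If $\sigma$ has a density on $S$, this is also necessary. For odd $\beta$ and $\sigma$ with a density, determinacy holds exactly when some non-zero form of degree $\beta$ is non-negative $\sigma$-almost everywhere.

The iteration of zero sets in the proof is the core variety construction from the truncated moment problem \cite{BF,DS}. The measure $\sigma\wedge\check\sigma$ plays a similar role for hemispheres in \cite{L}.

\pf
Call a measure $\eta$ on $S$ \emph{admissible} if $\check\eta=(-1)^\beta\eta$, $\sigma+\eta\ge0$, and $\int v\,d\eta=0$, where $v(\theta)$ is the vector of monomials of degree $\beta$. By \eqref{compare} and Lemma 2, the non-negative measures with the same halfspace values as $\mu_{\beta,\sigma}$ are the $\mu_{\beta,\sigma+\eta}$ with $\eta$ admissible. So determinacy means that only $\eta=0$ is admissible.

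\emph{Sufficiency.} Let $\eta$ be admissible. For odd $\beta$ let $\tau$ be the negative part of $\eta$. Then $\tau\le\sigma$, $\eta=\check\tau-\tau$, and $\int v\,d\tau=-\frac12\int v\,d\eta=0$. For even $\beta$ we have $\eta\ge-\sigma$ and $\eta\ge-\check\sigma$, and we put $\tau=\sigma\wedge\check\sigma+\eta$.

In both cases $\tau\ge0$, $\int P_i\,d\tau=0$ for all $i$, and $\tau$-almost every point outside $A$ is positive. So $P_1\ge0$, and hence $P_1=0$, $\tau$-almost everywhere. The same then follows for $P_2$, and so on. Thus $\tau$, and with it $\eta$, is concentrated on $A$. As $A$ is $\beta$-free, $\eta=0$.

\emph{Necessity for odd $\beta$.} Put $Z_0=S$. If some form of degree $\beta$ is non-negative $\sigma$-almost everywhere on $Z_i$, but not zero $\sigma$-almost everywhere there, call it $P_{i+1}$ and put $Z_{i+1}=Z_i\cap\{P_{i+1}=0\}$. The $P_i$ are linearly independent, so the process stops at some set $Z$. Outside $Z$, $\sigma$-almost every point is positive.

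The vectors $\int_Zfv\,d\sigma$, with $f\ge0$ bounded, form a convex cone. Since the process has stopped, every linear functional that is non-negative on this cone vanishes on it. So the cone is a subspace. It contains $-\int_Zv\,d\sigma$, and hence there is a bounded $f\ge1$ such that $\lambda=f\sigma|_Z$ satisfies $\int v\,d\lambda=0$.

Let $g$ be bounded with $\int gv\,d\lambda=0$. For large $c$ and then small $\e>0$, the measure $\tau=\e(c+g)\lambda$ satisfies $0\le\tau\le\sigma$, and $\check\tau-\tau$ is admissible. By determinacy $\tau$ is even. Taking $g=0$ shows that $\lambda$ is even, and it follows that $g\lambda$ is even for every such $g$. Therefore $g\mapsto\int gv\,d\lambda$ is injective on the odd functions in $L^\infty(\lambda)$. These form a finite-dimensional space, so the support $A\subset Z$ of $\lambda$ is finite, and the injectivity says that it is $\beta$-free. Since $\sigma(Z\sm A)=0$, the condition holds.

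\emph{Necessity for even $\beta$.} Put $\tau=\sigma\wedge\check\sigma$ and $Z_0=S$. This time choose $P_{i+1}$ non-negative on $Z_i$, not identically zero there, and with $\int P_{i+1}\,d\tau=0$, and put $Z_{i+1}=Z_i\cap\{P_{i+1}=0\}$. The process stops at a symmetric set $Z$ that carries $\tau$ and outside which every point is positive. It remains to show that $Z$ is finite and $\beta$-free.

Let $\Gamma$ be the convex cone generated by $v(Z)$, and let $y=\int v\,d\tau\in\overline\Gamma$. Every linear functional that is non-negative on $\Gamma$ and zero at $y$ vanishes on $\Gamma$. So $y$ lies in the relative interior of $\Gamma$. If $Z$ were not a finite $\beta$-free set, there would be a finitely supported even measure $\eta\ne0$ on $Z$ with $\int v\,d\eta=0$. For small $\e>0$ we could write $y-\e\int v\,d|\eta|=\int v\,d\tau_1$ with $\tau_1\ge0$ even. Then $\tau_1+\e|\eta|\pm\e\eta-\tau$ would be two different admissible measures, a contradiction.
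\eop

\head{Corollary 2.}
Let $\mu\ge0$ satisfy the two tail conditions in Lemma 2(ii), and let $\sigma$ be the largest measure on $S$ with $\mu_{\beta,\sigma}\le\mu$. Then $\mu$ is determinate if and only if $\sigma$ satisfies the condition of Theorem 4. With $\beta=1$ this applies to every L\'evy measure.

\pf
The non-negative measures $\sigma'$ with $\mu_{\beta,\sigma'}\le\mu$ have bounded mass and are closed under maxima and increasing limits, so $\sigma$ exists. By \eqref{compare} and Lemma 2(ii), every competitor of $\mu$ has the form $\mu+\mu_{\beta,\eta}$ with $\mu_{\beta,\eta}$ null. This sum is non-negative exactly when $\mu_{\beta,\eta_-}\le\mu$, that is, when $\sigma+\eta\ge0$. For the last statement, $\int\min(1,|x|^2)\,d\mu<\infty$ implies $T_\mu(r)=o(r^{-2})$ as $r\to0$.
\eop

We now come to sequences. We say that $\mu_k\to\mu$ \emph{$C_0$-weakly} if $\int\vf\,d\mu_k\to\int\vf\,d\mu$ for all continuous $\vf$ that vanish near the origin and tend to zero at infinity. The convergence is \emph{$C_b$-weak} if this holds for all bounded continuous $\vf$ that vanish near the origin. In Lemma 3 and Theorem 5 we assume that $\mu_k\ge0$ and that
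\begin{equation}\label{adef}
a(u)=\lim_{k\to\infty}\mu_k(H_u)\quad\text{exists and is finite for almost all }u .
\end{equation}
We call the data \emph{tight} if $\operatorname*{ess\,lim}_{t\to0+}a(tu)=0$ for almost all $u$.

\head{Lemma 3.}
Every subsequence of $(\mu_k)$ has a $C_0$-weakly convergent subsequence, and any two limit points differ by a null measure. If the data are tight, then these subsequences converge $C_b$-weakly, and each limit point $\mu$ satisfies $\mu(H_u)=a(u)$ almost everywhere.

\pf
Choose $u_0,\dots,u_d$ whose convex hull has the origin in its interior and for which $a(tu_i)$ exists for almost all $t>0$. For large $t$ the halfspaces $H_{tu_i}$ cover $\{|x|\ge r\}$. Hence $\sup_kT_{\mu_k}(r)<\infty$ for every $r$.

Regard the $\mu_k$ as measures on $S\times[0,\infty)$ by means of the coordinates $(\theta,s)$. They are locally bounded there, so subsequences converge vaguely. Write a limit as $\mu+\lambda$, with $\mu$ on $s>0$ and $\lambda$ on $s=0$. The subsequence then converges $C_0$-weakly to $\mu$, and $C_b$-weakly if $\lambda=0$.

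The set $\{0\le s<\theta\cdot u\}$ is relatively compact, and by Fubini's theorem its boundary has measure zero for almost all $u$. Thus
\[
a(u)=\mu(H_u)+\lambda\{\theta\cdot u>0\}\quad\text{for almost all }u .
\]
Replacing $u$ by $tu$ and letting $t\to0$ shows that the last term equals $\operatorname*{ess\,lim}_{t\to0+}a(tu)$. So $\mu(H_u)$ is determined by $a$, and $\lambda=0$ if the data are tight.
\eop

\head{Theorem 5.}
Assume \eqref{adef} and one of the following conditions.
\begin{itemize}
\item[(i)] All $\mu_k$ are supported in one closed set, and the lines it contains are independent.
\item[(ii)] For $d-1$ independent directions $\omega$, the function $t\mapsto\limsup_k\mu_k\{x\cdot\omega>t\}$ decays rapidly along a sequence.
\item[(iii)] $a(u)=\mu(H_u)$ almost everywhere for some determinate measure $\mu$.
\end{itemize}
Then $\mu_k$ converges $C_0$-weakly, and $C_b$-weakly if the data are tight. In case (iii) it converges $C_b$-weakly to $\mu$.

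\pf
By Lemma 3 it suffices to show that there is only one limit point. In case (i) this follows from Theorem 1. In case (ii), any limit point gives the open set $\{x\cdot\omega>t\}$ mass at most $\limsup_k\mu_k\{x\cdot\omega>t\}$, so it is determinate by Theorem 3(i). In case (iii) the data are tight, and every limit point equals $\mu$.
\eop

Case (ii) contains the convergence statements of both Theorem 2$'$ and Theorem 4$'$ in \cite{BL}. We shall see in Section 5 that $d-2$ directions are not enough.

Finally, let $\rho$ be a probability measure on $\R^d$, let $\beta$ be a positive integer, and let $l>0$ be slowly varying at infinity. Put $\mu_t(B)=t^\beta l(t)\rho(tB)$ for $B\subset\R^d\sm\{0\}$, and suppose that the finite limit
\begin{equation}\label{bdef}
b(\omega)=\lim_{t\to\infty}\mu_t(H_\omega)
\end{equation}
exists for all $\omega\in S$. Recall that $\rho$ is \emph{regularly varying} if $c(t)\rho(t\,\cdot)$ converges $C_b$-weakly to a non-zero measure for some regularly varying function $c$.

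\head{Theorem 6.}
There is a measure $\sigma\ge0$ on $S$ with $b(\omega)=\int(\theta\cdot\omega)_+^\beta\,d\sigma$ for all $\omega$. If $\sigma$ satisfies the condition of Theorem 4, then $\mu_t\to\mu_{\beta,\sigma}$ $C_b$-weakly. If it does not, then there is a probability measure that satisfies \eqref{bdef} with the same $b$ and with $l=1$, but is not regularly varying.

\pf
Slow variation gives $\mu_t(H_u)\to a(u)=|u|^\beta b(u/|u|)$ for all $u\ne0$. These data are tight. By Lemma 3, along some sequence $t_k\to\infty$ there is a $C_b$-weak limit $\nu$ with $\nu(H_u)=a(u)$ almost everywhere.

For $c>0$ put $\nu^c(B)=c^\beta\nu(cB)$. Then $\kappa=\nu^c-\nu$ is null. By \eqref{compare}, $c^\beta T_\nu(c)\le2d\,T_\nu(1/d)$ for all $c>0$. Lemma 2(ii) now shows that $\kappa$ is homogeneous, $\kappa^c=\kappa$. Hence $\nu^{c^n}=\nu+n\kappa$ for all $n\ge1$. By \eqref{compare} the left side is bounded outside every ball about the origin, so $\kappa=0$. Thus $\nu=\mu_{\beta,\sigma}$ for some $\sigma\ge0$. This measure gives no mass to the boundary of any $H_\omega$, so \eqref{bsigma} yields the formula for $b$.

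The second assertion follows from Theorem 4 and Theorem 5(iii), applied to each sequence $t_k\to\infty$. The third follows from Theorem 4 and Proposition 3.
\eop

\section{Counterexamples}

The first examples live on finitely many lines.

\head{Proposition 1.}
(i) The union of any dependent family of lines carries a non-zero null measure that is absolutely continuous on finitely many of the lines and belongs to $M_w$ for every weight $w$.

(ii) If $\widetilde Q$ contains a two-dimensional subspace, then the cone $Q$ carries a non-negative measure that is not determinate.

\pf
(i) There are non-zero vectors $v_1,\dots,v_n$ on distinct lines of the family with $\sum v_j=0$. Put $\tau=\sum|v_j|\delta_{v_j/|v_j|}$. By Lemma 2(i), the non-zero measure $\mu_{1,\tau}-\mu_{1,\check\tau}$ is null. It belongs to $M_w$ because $\int_0^\infty w(1/r)r^{-2}dr=\int_0^\infty w\,ds<\infty$.

(ii) Let $e_1,e_2$ be a basis of the subspace. Write each of $\pm e_1,\pm e_2$ as a positive combination of points of $Q$ and add. This gives a finitely supported $\tau\ge0$ on $Q\cap S$ with $\int\theta\,d\tau=0$, whose support does not lie on one line.

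If $\tau\ne\check\tau$, then $\mu_{1,\tau}$ and $\mu_{1,\check\tau}$ are different and have the same halfspace values. If $\tau=\check\tau$, then $Q$ contains two different lines $\R v_1$, $\R v_2$. Put $\pi_v=|v|^2(\delta_{v/|v|}+\delta_{-v/|v|})$. The even measures $\sigma=\pi_{v_1}+\pi_{v_2}$ and $\sigma'=\frac12(\pi_{v_1+v_2}+\pi_{v_1-v_2})$ are different and have the same second moments. So $\mu_{2,\sigma}$ is not determinate.
\eop

A sequence that alternates between the positive and negative parts of the measure in (i) satisfies \eqref{adef} and does not converge. So Theorem 5(i) fails for every closed set that contains dependent lines. Given directions that span at most $d-2$ dimensions, we may place three lines in a plane orthogonal to all of them. Hence $d-1$ cannot be lowered in Theorem 5(ii), even if the functions there vanish identically.

The next example is the main one. It is modelled on Riesz products.

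\head{Proposition 2.}
If $\mathcal P_w$ is dense in $L^1(w)$, then there is a non-zero null measure in $M_w$ that is concentrated on a $\sigma$-compact set meeting each line in at most one point.

\pf
A null measure on a two-dimensional subspace is null in $\R^d$, so we may take $d=2$. Identify $S$ with $\R/2\pi{\mathbf Z}$, so that $\iota(\theta,s)=(\theta+\pi,-s)$. Write $\|f\|=\iint|f|\,w(s)\,d\theta\,ds$. Since $\mathcal P_w$ is dense, it is infinite-dimensional and thus contains all real polynomials.

Let $\mathcal N$ be the space of real-valued finite linear combinations of the functions
\[
s^ke^{in\theta},\qquad k\ge0,\quad k+n\text{ odd},\quad|n|>k+1 .
\]
By Lemma 2(i) with $\beta=k+1$, each $f\in\mathcal N$ is the density of the lift of a null measure.

Define $\gamma:\R\sm\{0\}\to S$ by $\gamma(s)=\arctan s$ for $s>0$ and $\gamma(s)=\pi+\arctan|s|$ for $s<0$. This map is continuous and injective, and $\gamma(-s)=\gamma(s)+\pi$. For a continuous $\psi\ge0$ on $S$ with mean $1$ and an odd integer $N>0$, put
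\[
G_N(\theta,s)=\psi(N\theta-\gamma(s)).
\]
Then $G_N\circ\iota=G_N$. We need two facts, as $N\to\infty$ through odd values:
\begin{align}
\iint hG_N\,d\theta\,ds&\to\iint h\,d\theta\,ds&&\text{for }h\in L^1(S\times\R),\label{fejer}\\
\inf_{f'\in\mathcal N}\|fG_N-f'\|&\to0&&\text{for }f\in\mathcal N.\label{approx}
\end{align}
The first follows by approximating $\psi$ uniformly by trigonometric polynomials with constant term $1$ and applying the Riemann-Lebesgue lemma.

For the second, let $\e>0$. The same approximation shows that $f(G_N-1)$ is within $\e$ in norm of a finite sum
\[
\sum_p\sum_{n\ne0}c_{p,n}(s)e^{i(p+nN)\theta},
\]
where the index set and the functions $c_{p,n}\in L^1(w)$ do not depend on $N$. By density we can replace the $c_{p,n}$ by complex polynomials, again independent of $N$, at the cost of another $\e$. Now take the real part, and then the odd part with respect to $\iota$. These operations do not increase the norm, and they fix $f(G_N-1)$. The resulting function has bounded degree in $s$, and all its frequencies have modulus at least $N-O(1)$. So it belongs to $\mathcal N$ for large $N$. Adding $f$ proves \eqref{approx}.

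Start with $f_0=\cos3\theta\in\mathcal N$, and fix $\vf\in C_c(S\times\R)$ with $\iint f_0\vf=2$. We shall choose odd integers $N_j$ and functions $f_j\in\mathcal N$. With $\operatorname{dist}$ denoting distance in $S$, put
\[
O_0=S\times(\R\sm\{0\}),\quad C_j=\{(\theta,s)\in O_0;\ \operatorname{dist}(N_j\theta,\gamma(s))\le1/j\},\quad O_j=O_0\sm C_j .
\]
The sets $O_j$ are open and invariant under $\iota$.

At step $j$ take $\psi$ supported in $[-1/j,1/j]$, so that $f_{j-1}G_{N_j}$ will vanish on $O_j$. Apply \eqref{fejer} to $h=1_{O_i}|f_{j-1}|w$ for $0\le i<j$ and to $h=f_{j-1}\vf$, and apply \eqref{approx} to $f_{j-1}$. For $N_j$ large we obtain $f_j\in\mathcal N$, close to $f_{j-1}G_{N_j}$, such that
\begin{gather*}
\|1_{O_j}f_j\|<2^{-j},\qquad\Big|\iint(f_j-f_{j-1})\vf\Big|<2^{-j},\\
\|1_{O_i}f_j\|<\|1_{O_i}f_{j-1}\|+2^{-j}\quad\text{for }0\le i<j .
\end{gather*}
It follows that $\|f_j\|\le\|f_0\|+1$, that $\iint f_j\vf\ge1$, and that $\|1_{O_i}f_j\|\le2^{1-i}$ for $j\ge i\ge1$.

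A subsequence of $f_j\,d\theta\,ds$ converges vaguely to a measure $m$, and $\int\vf\,dm\ge1$. By Lemma 1(ii), $m$ is the lift of a null measure $\kappa\ne0$. Lower semicontinuity of the variation on open sets gives $\kappa\in M_w$ and $\int_{O_i}w\,d|m|\le2^{1-i}$. By the Borel-Cantelli lemma, $m$ is concentrated on the $\sigma$-compact, $\iota$-invariant set
\[
C=\bigcup_{J\ge1}\bigcap_{j\ge J}C_j .
\]
So $\kappa$ is concentrated on $E=\{e^{i\theta}/s;\ (\theta,s)\in C\}$. Two points of $E$ on one line are represented by points $(\theta,s),(\theta,s')\in C$ with the same $\theta$. Then $\operatorname{dist}(\gamma(s),\gamma(s'))\le2/j$ for all large $j$, and therefore $s=s'$.
\eop

The cone $Q$ generated by $E$ is $\sigma$-compact and contains no pair of opposite rays. Thus closedness cannot be dropped from Theorem 1, even for cones and for the non-negative measures $\kappa_+$ and $\kappa_-$.

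The last example uses slow oscillation, as do those in \cite{HL} and \cite[Section 5]{BL}.

\head{Proposition 3.}
Let $\beta$ be a positive integer. If $\mu_{\beta,\sigma}$ is not determinate, then there is a probability measure $\rho$ that is not regularly varying and satisfies $t^\beta\rho(tH_\omega)\to\mu_{\beta,\sigma}(H_\omega)$ for all $\omega\in S$.

\pf
By \eqref{compare} and Lemma 2(ii), there is $\sigma'\ge0$, $\sigma'\ne\sigma$, such that $\mu_{\beta,\sigma'}$ has the same halfspace values as $\mu_{\beta,\sigma}$. These values are not all zero. Put
\[
q(r)=\sin^2(\log\log r),\qquad\sigma_r=q(r)\sigma+(1-q(r))\sigma' .
\]
Let $\rho$ equal $\beta r^{-\beta-1}dr\,\sigma_r(d\theta)$ for $r>r_0$, where $r_0>e$ is large, and place the remaining mass at the origin.

For fixed $r$ we have $q(tr)-q(t)\to0$ as $t\to\infty$. By dominated convergence, $t^\beta\rho(t\,\cdot)-\mu_{\beta,\sigma_t}$ tends to zero in variation outside every ball about the origin. This proves the convergence on halfspaces. It also shows that both $\mu_{\beta,\sigma}$ and $\mu_{\beta,\sigma'}$ are limit points of $t^\beta\rho(t\,\cdot)$. If $\rho$ were regularly varying, they would be proportional. Having the same halfspace values, they would then be equal.
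\eop

\section{Appendix}

The facts in this section are classical. For weighted approximation we refer to \cite[Chapter VI]{K}.

\head{Lemma 4.}
If $q$ is a complex polynomial of degree at most $n$ with $|q|\le A$ on $[-R,R]$, then $|q^{(j)}(s)|\le A(7(n+j)/R)^j$ for real $|s|\le R/2$ and $j\ge1$.

\pf
We may take $R=1$. Since $q(\cos\zeta)$ is a trigonometric polynomial of degree at most $n$, we have $|q(\cos\zeta)|\le Ae^{n|\im\zeta|}$. For $|z|\le3/4$ the derivative of $\arccos z$ has modulus less than $2$, so $|q(z)|\le Ae^{2n|\im z|}$ there. Cauchy's inequality on the circle of radius $j/(4(n+j))$ about $s$ gives the bound $A(4e^{1/2}(n+j))^j$.
\eop

\head{Lemma 5.}
If $w$ is a weight and $\mathcal P_w$ is not dense in $L^1(w)$, then for every $R$ there is $C_R$ such that $|q(z)|\le C_R\|q\|_w$ for all $q\in\mathcal P_w$ and all complex $|z|\le R$.

\pf
Choose a real $h\ne0$ with $|h|\le1$ and $\int qhw\,ds=0$ for all $q\in\mathcal P_w$. The function $G(z)=\int h(s)w(s)(s-z)^{-1}ds$ is analytic for $\im z>0$. It is not identically zero, since its imaginary part is $\pi$ times the Poisson integral of $hw$. It is bounded for $\im z\ge1$, and therefore $(1+x^2)^{-1}\log|G(x+i)|$ is integrable.

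If $q\in\mathcal P_w$, then all polynomials of lower degree belong to $L^1(w)$, among them $(q(s)-q(z))/(s-z)$. Hence
\[
q(z)G(z)=\int\frac{q(s)h(s)w(s)}{s-z}\,ds,\qquad\text{and so}\qquad|q(x+i)|\le\frac{\|q\|_w}{|G(x+i)|}.
\]
In the halfplane $\im z<1$, the function $\log|q|$ is at most the Poisson integral of its boundary values, because this holds for each linear factor. This gives the estimate locally uniformly in that halfplane. Since $q$ is real, it holds in the reflected halfplane as well.
\eop

\head{Lemma 6.}
(i) If $w$ is a weight with $\int(1+s^2)^{-1}|\log w|\,ds<\infty$, then $\mathcal P_w$ is not dense in $L^1(w)$.

(ii) If $W$ is as in Corollary 1(ii), then $w(s)=1/W(|s|)$ is a weight and $\mathcal P_w$ is dense in $L^1(w)$.

\pf
(i) Let $h$ be the outer function in the upper halfplane with $|h|=w$ on $\R$. For $q\in\mathcal P_w$, the function $qh$ is in the Smirnov class and has integrable boundary values. It therefore belongs to $H^1$, and $\int qh\,ds=0$. So the bounded non-zero function $h/w$ annihilates $\mathcal P_w$.

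(ii) We use the theorem of Izumi-Kawata and Carleson; see \cite{C} and \cite[Chapter VI]{K}. Let $V\ge1$ be even and continuous, with $\log V(e^t)$ convex and $\int(1+s^2)^{-1}\log V\,ds=\infty$. Then for every $f\in C_c(\R)$ there are polynomials $q$ with $\sup|f-q|/V$ arbitrarily small.

This applies to $V(s)=W(|s|)^{1/2}$. Convexity and divergence force $V$ to grow faster than any power of $|s|$, so $1/V$ and $w$ are integrable. The inequality $\|f-q\|_w\le\sup(|f-q|/V)\int V^{-1}ds$ completes the proof.
\eop

\end{document}
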